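\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{Ramsey numbers of sparse hypergraphs via twins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a simple proof that, for $k \geq 3$, the Ramsey number of a $k$-uniform hypergraph with $n$ vertices and maximum degree $\Delta$ is at most $t_k(c\Delta)n$, where $t_k$ is a tower of height $k$ and $c$ depends only on $k$. This bound is due to Conlon, Fox and Sudakov for $k \geq 4$ and to Dragani\'c and Sudakov for $k=3$. We collapse the hypergraph onto one monochromatic clique and then move each vertex, once, into a random list of its own. A symmetry argument shows that the moves are possible, so there is no need to track candidate sets or bad partial embeddings. The same method proves the Tur\'an-type theorem of Conlon, Fox and Sudakov for partite hypergraphs.
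\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph $H$, the {\it Ramsey number} $r(H)$ is the least $N$ for which the edges of the complete hypergraph $K_N^{(k)}$ cannot be two-coloured without creating a monochromatic copy of $H$. More generally, $r(H_1,\ldots,H_q)$ is the least $N$ for which every colouring with colours $1,\ldots,q$ contains some $H_j$ in colour $j$. We write $r_k(l;q)$ for this number when every $H_j$ is $K_l^{(k)}$. Put $t_1(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$. A classical theorem of Erd\H{o}s and Rado \cite{ER52} says that
\begin{equation}\label{ER}
r_k(l;q) \leq t_k(cl),
\end{equation}
where $c$ depends only on $k$ and $q$. This is the only result that we use without proof.

Ramsey numbers are far smaller when the {\it maximum degree}, the largest number of edges through one vertex, is bounded. Confirming a conjecture of Burr and Erd\H{o}s, Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST83} showed that for graphs they are then linear in the number $n$ of vertices. For hypergraphs, Kostochka and R\"odl \cite{KR06} obtained the bound $n^{1+o(1)}$. Linear bounds were first proved with hypergraph regularity, by Cooley, Fountoulakis, K\"uhn and Osthus \cite{CFKO08,CFKO09}, by Nagle, Olsen, R\"odl and Schacht \cite{NORS08} for $k=3$, and by Ishigami \cite{I06}. Conlon, Fox and Sudakov \cite{CFS09} replaced regularity by dependent random choice and proved the following theorem, with $\Delta\log\Delta$ in place of $\Delta$ when $k=3$. The logarithm was recently removed by Dragani\'c and Sudakov \cite{DS26}.

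\begin{theorem}\label{main}
For all $k \geq 3$ and $q \geq 2$ there is a constant $c=c(k,q)$ such that any $k$-uniform hypergraphs $H_1,\ldots,H_q$ with $n$ vertices and maximum degree at most $\Delta \geq 1$ satisfy
\[r(H_1,\ldots,H_q) \leq t_k(c\Delta)\,n.\]
\end{theorem}

For $q \geq 4$, a construction of Brada\v{c}, Hunter and Sudakov \cite{BHS25} shows that only the value of $c$ can be improved. In \cite{CFS09}, the Ramsey bound is deduced from a Tur\'an-type theorem. Here an $l$-uniform hypergraph is called {\it $l$-partite} if its vertices are split into $l$ parts, each of which meets every edge exactly once.

\begin{theorem}\label{turan}
For every $l \geq 2$ there is a constant $c=c(l)$ with the following property. If $N \geq (2/\epsilon)^{c\Delta^{l-1}}n$, then an $l$-uniform $l$-partite hypergraph with $N$ vertices in each part and at least $\epsilon N^l$ edges contains every $l$-uniform $l$-partite hypergraph with $n$ vertices and maximum degree at most $\Delta$.
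\end{theorem}

The simplest earlier proof of Theorem \ref{main} that we know is that of Dragani\'c and Sudakov \cite{DS26}, who give the details for $k=3$ and note that they extend to all $k$. They fix a monochromatic clique of order $4d$, where $d=(k-1)\Delta$, and embed in $4d$ rounds. Each round determines which vertices currently have many candidate images and embeds a maximal independent set of these. A vertex which is never embedded gives rise to a bad tuple, one with small candidate sets in $3d$ rounds. The bad tuples are counted and then, as in \cite{CFS09}, avoided by controlling the number of bad completions of every partially embedded neighbourhood.

In this paper we prove Theorem \ref{main} with no candidate sets, no adaptive rounds and no count of bad completions. We begin with a map which already preserves all edges, namely a homomorphism from $H$ to one monochromatic clique, and make it injective. The image of a vertex may be exchanged for any {\it twin}, that is, any vertex which forms the same edges with the images of its neighbours. Since there are boundedly many classes of twins, symmetry shows that a random vertex is very likely to have a twin in a random list of bounded length. We therefore give the vertices of $H$ disjoint random lists and move each vertex into its own list, in an order fixed beforehand.

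Several ingredients come from earlier work. The reduction to a hypergraph with many cliques is that of Kostochka and R\"odl \cite{KR06}. A single clique, chosen by averaging, whose vertices stand in for the unembedded vertices of $H$ is central to \cite{DS26}, which is the closest work to ours. Such stand-ins also appear in the paper of Fox, Sankar, Simkin, Tidor and Zhou \cite{FSSTZ24}, and classifying vertices by their edges to a random sample underlies Ishigami's approach to regularity (see \cite{I06}). The local lemma was used in place of a greedy embedding, for bipartite graphs, in \cite{CFS16}. What we add is the use of twins in random lists, which allows every random choice to be made before the embedding starts.

Section 2 contains the embedding argument, and Section 3 deduces Theorem \ref{main}. In Section 4, which is not needed for Theorem \ref{main}, we prove Theorem \ref{turan} in the same way. Logarithms are to base $2$.

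\section{An embedding theorem for hypergraphs with many cliques}

Two distinct vertices of a hypergraph are {\it neighbours} if some edge contains both. A {\it homomorphism} from $H$ to $G$ is a map $V(H) \to V(G)$ taking each edge onto an edge. A {\it random list} of length $m$ from a finite set $V$ is a sequence of $m$ independent, uniformly chosen elements of $V$. We need two standard facts. The first is the leave-one-out estimate familiar from statistics (see \cite{G53}).

\begin{lemma}\label{alone}
Let $V$ be partitioned into at most $K$ classes and let $y_0,\ldots,y_m$ be a random list from $V$. The probability that none of $y_1,\ldots,y_m$ is in the class of $y_0$ is less than $K/m$.
\end{lemma}

\begin{proof}
At most $K$ of the $m+1$ entries are alone in their class, and by symmetry all entries are equally likely to be alone.
\end{proof}

The second is a crude form of the local lemma \cite{EL75}. We include the usual induction, arranged as in Rosenfeld's counting argument \cite{R20}.

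\begin{lemma}\label{local}
Let $H$ have $n$ vertices, each with fewer than $d$ neighbours. Let $L_v$, $v \in V(H)$, be independent random sequences, each having length at most $m$ and containing any given element with probability at most $1/(4mn)$. For each $v$, let $B_v$ be an event of probability at most $4^{-d}$ determined by the sequences of $v$ and its neighbours. Then, with positive probability, the $L_v$ are pairwise disjoint and no $B_v$ occurs.
\end{lemma}

\begin{proof}
Let $S_v$ consist of $v$ and its neighbours. For $U \subseteq V(H)$, let $A_U$ be the event that the sequences indexed by $U$ are pairwise disjoint and no $B_v$ with $S_v \subseteq U$ occurs. We show by induction on $|U|$ that $\mathbb{P}[A_U] \geq \frac12\mathbb{P}[A_{U-u}]$ for all $u \in U$, which gives $\mathbb{P}[A_{V(H)}] \geq 2^{-n}$.

If $A_{U-u}$ holds and $A_U$ does not, then either $L_u$ contains one of the at most $mn$ entries of the other sequences, or $B_v$ occurs for one of the at most $d$ vertices $v$ with $u \in S_v \subseteq U$. In the latter case $A_{U \setminus S_v}$ also holds. This event is independent of $B_v$ and, by induction, has probability at most $2^{d-1}\mathbb{P}[A_{U-u}]$. Hence
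\[\mathbb{P}[A_U] \geq \left(1-\tfrac14-d\,4^{-d}2^{d-1}\right)\mathbb{P}[A_{U-u}] \geq \tfrac12\mathbb{P}[A_{U-u}],\]
as required.
\end{proof}

A {\it grading} of $H$ with $l$ levels is a map $\phi:V(H) \to \{1,\ldots,l\}$ which puts neighbours on different levels. Let $N^-(v)$ be the set of neighbours of $v$ on levels below $\phi(v)$. For an integer $b \geq 2$, we say that the grading has {\it base} $b$ if, for every $v$,
\begin{equation}\label{base}
\sum_{u \in N^-(v)} b^{\phi(u)} < b^{\phi(v)}.
\end{equation}
If every vertex has fewer than $l$ neighbours, then greedy colouring gives a grading with $l$ levels, and it automatically has base $l$. This case suffices for the Ramsey bounds of \cite{CFS09}. We allow other bases only to remove the logarithm for $k=3$.

\begin{theorem}\label{embed}
Let $l \geq k \geq 2$. Let $H$ be a $k$-uniform hypergraph with $n$ vertices, each with fewer than $l$ neighbours, which has a grading $\phi$ with $l$ levels and base $b$. Let $G$ be a $k$-uniform hypergraph with $N$ vertices and at least $\epsilon N^l>0$ copies of $K_l^{(k)}$, and put $M=\lceil 2^{4^l}/\epsilon\rceil$. If $N \geq M^{3b^l}n$, then $H$ is a subhypergraph of $G$.
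\end{theorem}

\begin{proof}
Let $V=V(G)$ and $m_i=M^{b^i}$. Call $y,y' \in V$ {\it twins over} a set $S \subseteq V$ if, for every $(k-1)$-subset $e$ of $S$,
\[e \cup \{y\} \in E(G) \iff e \cup \{y'\} \in E(G).\]
This is an equivalence relation on $V$, and enlarging $S$ refines it. When $|S| \leq 2l-2$, it has at most $K=2^{4^{l-1}}$ classes.

We first choose a clique. Given $x=(x_1,\ldots,x_l) \in V^l$, say that a list {\it fails} for $(i,Z)$ if it contains no twin of $x_i$ over $Z \cup \{x_{i+1},\ldots,x_l\}$. Let $p_i(x)$ be the probability that a random list of length $m_i$ fails for $(i,Z)$, where $Z$ is formed by an independent random list of length $l-1$. Now let $x$ be uniformly random. Conditioning on $Z,x_{i+1},\ldots,x_l$ and applying Lemma \ref{alone} with $y_0=x_i$, we get $\mathbb{E}[m_ip_i(x)] \leq K$. Thus $\sum_i m_ip_i(x)$ has mean at most $lK$. With probability at least $\epsilon$, the $x_i$ are distinct and span a clique, so we may fix such an $x$ for which
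\begin{equation}\label{clique}
m_ip_i(x) \leq lK/\epsilon \leq 4^{-l}M \qquad \mbox{for all } i.
\end{equation}
The last inequality holds because $l4^l \leq 2^{3l} \leq K^3$ and $M \geq K^4/\epsilon$.

Next we choose the lists. Independently give each vertex $v$ of $H$ a random list $L_v$ of length $m_{\phi(v)}$ from $V$. For $v$ on level $i$, let $B_v$ be the event that $L_v$ fails for $(i,Z)$ for some set $Z$ obtained by picking one entry from each $L_u$ with $u \in N^-(v)$. By (\ref{base}), there are $\prod_{u \in N^-(v)} m_{\phi(u)} \leq m_i/M$ ways to choose the positions of these entries. For fixed positions, the entries are at most $l-1$ independent uniform vertices, so $L_v$ fails with probability at most $p_i(x)$. By (\ref{clique}),
\[\mathbb{P}[B_v] \leq m_ip_i(x)/M \leq 4^{-l}.\]
Since $N \geq 4m_l^2n$, Lemma \ref{local} applies with $d=l$ and $m=m_l$. Fix pairwise disjoint lists for which no $B_v$ occurs.

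Finally, start from the homomorphism $v \mapsto x_{\phi(v)}$ and visit the vertices of $H$ in increasing order of level, moving each into its own list. When we reach a vertex $v$ on level $i$, its lower neighbours occupy a set $Z$ picked from their lists, and its other neighbours are still among $x_{i+1},\ldots,x_l$. As $B_v$ does not occur, $L_v$ contains a twin of $x_i$ over $Z \cup \{x_{i+1},\ldots,x_l\}$. Move $v$ from $x_i$ to this twin. By the definition of twins, the map is still a homomorphism. At the end it is also injective, because the lists are disjoint.
\end{proof}

\section{The Ramsey bound}

The counting argument of Kostochka and R\"odl \cite{KR06} turns Theorem \ref{embed} into the following explicit estimate.

\begin{theorem}\label{ramsey}
If each of $H_1,\ldots,H_q$ satisfies the conditions placed on $H$ in Theorem \ref{embed}, then $r(H_1,\ldots,H_q) \leq Cn$, where
\[C=\left(q\,2^{4^l}\,r_k(l;q)^l\right)^{3b^l}.\]
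\end{theorem}

\begin{proof}
Let $R=r_k(l;q)$ and $N=Cn \geq R$, and colour the edges of $K_N^{(k)}$ with $q$ colours. Every set of $R$ vertices contains a monochromatic $K_l^{(k)}$, so the number of these cliques is at least
\[\binom{N}{R}\bigg/\binom{N-l}{R-l}=\binom{N}{l}\bigg/\binom{R}{l} \geq \left(\frac{N}{R}\right)^l.\]
At least a $1/q$ fraction of them have the same colour $j$. Apply Theorem \ref{embed} to $H_j$ and the edges of colour $j$, with $\epsilon=1/(qR^l)$.
\end{proof}

For $k \geq 3$ and $x \geq 1$ we have $2^x \leq t_{k-1}(x)$ and $t_{k-1}(x)^2 \leq t_{k-1}(2x)$. So (\ref{ER}) gives
\begin{equation}\label{logC}
\log C=3b^l\left(\log q+4^l+l\log r_k(l;q)\right) \leq b^l\,t_{k-1}(c'l),
\end{equation}
where $c'$ depends only on $k$ and $q$. A vertex of degree at most $\Delta$ has at most $(k-1)\Delta$ neighbours, so we may take $b=l=(k-1)\Delta+1$. Then $b^l=2^{l\log l} \leq t_3(l)$, and (\ref{logC}) yields $C \leq t_k(c\Delta)$ for $k \geq 4$ and $C \leq t_3(c\Delta\log 2\Delta)$ for $k=3$. These are the bounds of \cite{CFS09}.

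To remove the logarithm, we only need a better grading. We find one by a weighted version of Lov\'asz's argument for partitioning a graph of bounded degree \cite{L66}.

\begin{lemma}\label{grading}
A hypergraph in which every vertex has at most $D \geq 1$ neighbours has a grading with $3D$ levels and base $2$.
\end{lemma}

\begin{proof}
Among all maps $\phi$ from the vertices to $\{1,\ldots,3D\}$, take one which minimises the sum of $2^{-|\phi(u)-\phi(v)|}$ over all pairs of neighbours. Fix $v$ and let $g(i)=\sum_u 2^{-|\phi(u)-i|}$, where $u$ runs over the neighbours of $v$. Since $\sum_{j \in \mathbb{Z}}2^{-|j|}=3$, we have $\sum_{i=1}^{3D} g(i)<3D$. By minimality, $g(\phi(v))=\min_i g(i)<1$. Hence no neighbour of $v$ is on level $\phi(v)$, and (\ref{base}) holds with $b=2$.
\end{proof}

We may therefore also take $l=3(k-1)\Delta$ and $b=2$. Now $b^l=t_2(l)$, so (\ref{logC}) gives $C \leq t_k(c\Delta)$ for every $k \geq 3$. This proves Theorem \ref{main}.

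\vspace{0.2cm}
\noindent {\bf Remark:} The explicit bound $r(H) \leq r_k(k\Delta;2)^{(2k\Delta^2)^{k\Delta}}n$ of \cite[Theorem 4]{CFS09} follows as well. Let $k \geq 3$, $q=2$ and $b=l=(k-1)\Delta+1$. Then $R=r_k(l;2) \geq l \geq 3$, so $2^{4^l+1}R^l \leq R^{4^l}$ and $C \leq R^{3(4l)^l}$. For $\Delta \geq 2$ this is enough, as $k\Delta \geq l+1$ and $2k\Delta^2 \geq 4l$. For $\Delta=1$ the edges of $H$ are disjoint, and $r(H) \leq 2n$ by the pigeonhole principle.

\section{The Tur\'an bound for partite hypergraphs}

We now prove Theorem \ref{turan}, making two changes to the argument of Section 2. In a partite hypergraph there are fewer classes of twins on the low levels, and on the first level we can sample twins directly. Since $\lceil 4^l/\epsilon\rceil \leq (2/\epsilon)^{2l+1}$ for $0<\epsilon \leq 1$, the next result gives Theorem \ref{turan} with $c=3(2l+1)4^{l-1}$. For comparison, the value in \cite{CFS09} is $(2l)^{l-1}$.

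\begin{theorem}
Let $l \geq 2$ and let $F$ and $G$ be $l$-uniform $l$-partite hypergraphs. Suppose that $F$ has $n$ vertices and maximum degree at most $\Delta \geq 1$, and that $G$ has parts $V_1,\ldots,V_l$ of size $N$ and at least $\epsilon N^l>0$ edges. Put $M=\lceil 4^l/\epsilon\rceil$. If $N \geq M^{3(4\Delta)^{l-1}}n$, then $F$ is a subhypergraph of $G$.
\end{theorem}

\begin{proof}
Grade $F$ by its parts. Each vertex then has at most $\Delta$ neighbours on each level, and fewer than $l\Delta$ in all. Put $m_i=M^{(4\Delta)^{i-1}}$ and $K_i=2^{\Delta^{i-1}}$. For $i \geq 2$ we have
\begin{equation}\label{growth}
4^{l\Delta}\cdot\frac{l}{\epsilon}\cdot K_i\cdot(m_1\cdots m_{i-1})^{\Delta} \leq m_i.
\end{equation}
Indeed, writing $Q=M^{\Delta^{i-1}}$, each of the first three factors is at most $Q$, the last is at most $Q^{(4^{i-1}-1)/3}$, and $m_i=Q^{4^{i-1}}$.

For $x \in V_1 \times \cdots \times V_l$, define twins and failure as in the proof of Theorem \ref{embed}, with $k=l$. For $i \geq 2$, let $p_i(x)$ be the probability that a random list of length $m_i$ from $V_i$ fails for $(i,Z)$, where $Z$ is now formed by independent random lists of length $\Delta$ from each of $V_1,\ldots,V_{i-1}$. At most $\Delta^{i-1}$ subsets of $Z \cup \{x_{i+1},\ldots,x_l\}$ can form an edge with a vertex of $V_i$, so $V_i$ splits into at most $K_i$ classes of twins. For uniformly random $x$, Lemma \ref{alone} therefore gives $\mathbb{E}[m_ip_i(x)] \leq K_i$. Let $T(x)$ be the set of twins of $x_1$ in $V_1$ over $\{x_2,\ldots,x_l\}$. Given $x_2,\ldots,x_l$, the mean of $N/|T(x)|$ is the number of classes in $V_1$, which is at most $2$. Hence
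\[\frac{N}{2|T(x)|}+\sum_{i=2}^l\frac{m_ip_i(x)}{K_i}\]
has mean at most $l$, and we may fix an edge $x$ of $G$ at which it is at most $l/\epsilon$. In particular, $N/|T(x)| \leq m_1$.

Choose the lists independently, as follows. For $v$ on level $1$, let $L_v$ be a single uniform vertex of $T(x)$ and let $B_v$ be the empty event. For $v$ on level $i \geq 2$, let $L_v$ be a random list of length $m_i$ from $V_i$ and define $B_v$ as before. There are at most $(m_2\cdots m_{i-1})^{\Delta}$ ways to choose positions in the lists of $N^-(v)$. For fixed positions, $L_v$ would fail with probability at most $p_i(x)$ if the entries from level $1$ were uniform in $V_1$. Conditioning these entries to lie in $T(x)$ multiplies this bound by at most $m_1^{\Delta}$. So, by (\ref{growth}),
\[\mathbb{P}[B_v] \leq (m_1\cdots m_{i-1})^{\Delta}\,\frac{lK_i}{\epsilon m_i} \leq 4^{-l\Delta}.\]
Each list contains a given vertex with probability at most $m_l/N \leq 1/(4m_ln)$. Lemma \ref{local}, with $d=l\Delta$ and $m=m_l$, thus provides pairwise disjoint lists for which no $B_v$ occurs.

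Start from the homomorphism which sends level $i$ to $x_i$, and move the vertices into their lists in increasing order of level. The moves on level $1$ preserve edges by the definition of $T(x)$, and the later moves are made exactly as in Theorem \ref{embed}. The result is a copy of $F$ in $G$.
\end{proof}

\section{Conclusion}

The price of fixing the order of the moves in advance is that the lists grow from level to level. This causes the exponent $3b^l$ in Theorem \ref{ramsey}. The tower absorbs it when $k \geq 3$, but for graphs we obtain only $r(H) \leq 2^{2^{c\Delta}}n$. The adaptive method of Dragani\'c and Sudakov \cite{DS26} is stronger in this respect. It involves only the square of the Ramsey number of a clique, and gives the optimal bound $2^{c\Delta}n$ for graphs.

The same growth accounts for the exponent $\Delta^{l-1}$ in Theorem \ref{turan}. We do not know whether it is needed there.

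\begin{problem}
For fixed $l \geq 3$, does Theorem \ref{turan} remain true with $c\Delta$ in place of $c\Delta^{l-1}$?
\end{problem}

\end{document}
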